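\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\Ao}{\mathring A}
\newcommand{\cd}{\nabla}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\tN}{\widetilde N}
\newcommand{\e}{\mathrm e}

\begin{document}
\title[Ancient solutions at the Simons threshold]{Ancient solutions to mean curvature flow in the sphere at the Simons threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed ancient mean curvature flows in $\Sp^{n+1}$ satisfying $|A|^2\le n+aH^2$, the borderline case of the parabolic Simons theorem. Those which are embedded, or have bounded area, are shown to be equators, shrinking caps or Clifford flows. We then construct an infinite dimensional family of further solutions. They are immersed spheres of positive sectional curvature, parametrized by measures on an interval. Finally, we prove that every mean convex solution of unbounded area is a rotationally symmetric sphere whose fronts move with speed at least $2\sqrt2\,n$, and that it belongs to this family whenever the speed is bounded away from that value.
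\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge3$ and a constant $a<a_n:=\min\{\frac3{n+2},\frac{4(n-1)}{n(n+2)}\}$. This paper concerns the closed, connected, ancient solutions $X:\M^n\times(-\infty,T)\to\Sp^{n+1}$ to mean curvature flow in the unit sphere which satisfy
\begin{equation}\label{eq:pinch}
|A|^2\le n+aH^2
\end{equation}
at all sufficiently negative times. Here $A$ and $H$ denote the second fundamental form and the mean curvature. If the constant $n$ in \eqref{eq:pinch} is replaced by a smaller one, then the solution is an equator or a shrinking cap. Versions of this parabolic form of Simons' theorem \cite{Si} were obtained by Huisken and Sinestrari \cite{HS15} and by Langford and Nguyen \cite[Theorem 3.2]{LN}; for the full range of $a$ it is due to Lei, Xu and Zhao \cite{LXZ}. Convex ancient solutions are also equators or caps \cite{BI,HS15}. For stationary solutions the borderline case is classical: Chern, do Carmo and Kobayashi \cite{CdCK} and Lawson \cite{La} showed that only the Clifford hypersurfaces are added.

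We treat the borderline case for the flow. The elliptic picture persists for solutions which are embedded or have bounded area: apart from equators and caps there are only the Clifford flows (Theorem \ref{thm:rigidity}). In general it fails. To each finite measure $\mu$ which is compactly supported in $(-\sqrt2,\sqrt2)$, and charges both signs, we associate an ancient solution $X^\mu$ (Theorem \ref{thm:existence}). It is a mean convex immersed sphere of \emph{positive sectional curvature} which emerges from the universal cover of the minimal $\Sp^1\times\Sp^{n-1}$, and it satisfies \eqref{eq:pinch} with $a=\frac1{n-1}$. These solutions form an infinite dimensional family modulo isometries and time translations. Conversely, \emph{every} mean convex solution of \eqref{eq:pinch} with unbounded area is a rotationally symmetric sphere whose fronts move with speed at least $c_*:=2\sqrt2\,n$, and the $X^\mu$ are exactly those for which the infimum of the speed exceeds $c_*$ (Theorem \ref{thm:classification}). We do not classify the symmetric solutions for which the infimum equals $c_*$, nor the solutions of unbounded area whose mean curvature changes sign.

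The number $c_*$ is the minimal wave speed of the Fisher--KPP equation $v_t=nv_{\theta\theta}+2nv(1-v)$. The parametrization by measures, and the use of barriers built from the linearized equation, are modelled on the work of Hamel and Nadirashvili \cite{HN} on entire solutions of that equation (see also \cite{GWZ}). The closest geometric precedent is the construction by Daskalopoulos, del Pino, King and Sesum \cite{DPKS1,DPKS2} of four and five parameter families of ancient Yamabe flows from travelling waves.

\section{Curvature conditions}

The flow is $\partial_tX=-H\nu$; we pass to a double cover if $X$ is one-sided. A \emph{Jacobi field} is a solution of $\heat V=(|A|^2+n)V$. Examples are $H$, the normal component of a Killing field, and the normal variation of a family of flows. We recall from \cite{Hu87} that the trace free part $\Ao$ of $A$ satisfies $\heat\Ao=(|A|^2-n)\Ao$, and that $|\cd A|^2\ge\frac3{n+2}|\cd H|^2$. We write $m:=n-1$.

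\subsection{The quadratic condition}
Suppose that \eqref{eq:pinch} holds for $t\le t_0$, and put $\beta:=a-\frac1n$. Since $a<a_n$, we can choose $0<\gamma<\frac{2(n-1)}{n(n+2)}$ with $\beta<\gamma$ and $\beta<2\gamma-\frac1n$. Set
\[
R:=n+\gamma H^2,\qquad D:=R-|\Ao|^2\ge(\gamma-\beta)H^2,\qquad f:=|\Ao|^2/R\le1 .
\]

\begin{lemma}[Cf.\ \cite{LXZ}]\label{lem:evol}
There are $\epsilon,\vartheta>0$ such that, for $t\le t_0$,
\begin{align}
\heat D&\ge2\epsilon|\cd A|^2+2(|A|^2-n+n\vartheta)D,\label{eq:D}\\
\heat f&\le2\langle\cd\log R,\cd f\rangle-2n\vartheta f(1-f).\label{eq:f}
\end{align}
\end{lemma}
\begin{proof}
Direct computation gives
\begin{align*}
\heat D&=2(|\cd\Ao|^2-\gamma|\cd H|^2)+2|A|^2D+2n(\gamma-\tfrac1n)H^2,\\
\heat f&=2\langle\cd\log R,\cd f\rangle-\tfrac2R(|\cd\Ao|^2-\gamma f|\cd H|^2)-\tfrac{2nf}R\big(D+(\gamma-\tfrac1n)H^2\big).
\end{align*}
As $\gamma+\frac1n<\frac3{n+2}$, we have $|\cd\Ao|^2-\gamma|\cd H|^2\ge\epsilon|\cd A|^2$. Moreover $D+(\gamma-\frac1n)H^2\ge\vartheta D$ with $\vartheta:=\min\{1,(2\gamma-\frac1n-\beta)/(\gamma-\beta)\}$.
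\end{proof}

\subsection{Clifford hypersurfaces}
For $1\le k\le\frac n2$ and $l:=n-k$, let $\Sigma_k:=\Sp^k(\sqrt{k/n})\times\Sp^l(\sqrt{l/n})$, with $\nu$ pointing in the direction in which $\Sp^l$ expands. A \emph{Clifford flow} is a solution, possibly stationary, which consists of hypersurfaces parallel to some $\Sigma_k$, or a finite cover of such a solution. On the normal graph of a small function $v$ we have, up to quadratic errors, $H=-Lv$ and $|A|^2=n-2Pv$, where
\[
L:=\Delta+2n,\qquad Pv:=\langle A,\cd^2v\rangle+\operatorname{tr}(A^3)\,v .
\]
If $\phi$ is a product of eigenfunctions of the two factors, with eigenvalues $n\xi$ and $n\eta$, then
\begin{equation}\label{eq:LP}
L\phi=n(2-\xi-\eta)\phi,\qquad P\phi=\tfrac n{\sqrt{kl}}\big(k(1-\eta)-l(1-\xi)\big)\phi .
\end{equation}

\begin{lemma}\label{lem:P}
Let $n\ge3$. On a finite cover of $\Sigma_k$, if $L\phi=\lambda\phi$ with $0<\lambda<2n$, and $P\phi\ge0$, then $\phi=0$.
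\end{lemma}
\begin{proof}
Both $\phi$ and $P\phi$ have mean zero, so $P\phi=0$. If $k\ge2$, the relevant pairs $(\xi,\eta)$ are $(1,0)$ and $(0,1)$. If $k=1$, then $\xi$ is the square of a rational number, and either $\eta=0$, or $\eta=1$ and $\xi<1$. The factor in \eqref{eq:LP} could vanish only if $k=1$, $\eta=0$ and $\xi=\frac{n-2}{n-1}$. This number is not the square of a rational.
\end{proof}

Write the points of $\Sp^{n+1}$ as $(y,z)\in\R^2\times\R^n$, and put $\varrho:=n|y|^2-1\le m$. Then $\Sigma_1=\{\varrho=0\}$, and $\nu$ points into $\{\varrho<0\}$. Let $\pi:\tN\to\{y\ne0\}$ be the universal covering, with coordinates $\theta=\arg y\in\R$ and $z$. Set
\[
\tS:=\{\varrho=0\}\cong\R\times\Sp^{m},\qquad\tN_+:=\{\varrho>0\}\subset\tN .
\]
The \emph{axis} is $\{z=0\}=\{\varrho=m\}$. A \emph{radial segment} joins $\tS$ to the axis with $\theta$ and $z/|z|$ constant.

\begin{lemma}\label{lem:onesided}
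Let $n\ge3$. There are $\eta_0,\ell>0$ such that, if $v\ge0$ and $|v|_{C^4}\le\eta_0$ on $\tS\cap\{|\theta|\le\ell\}$, and the graph of $v$ satisfies \eqref{eq:pinch}, then $v\equiv0$.
\end{lemma}
\begin{proof}
On the graph, $|A|^2-n-aH^2=P_vv$, where $P_v$ is a linear operator whose coefficients differ from those of $-2P$ by $O(\eta_0)$ in $C^2$. Let $\zeta:=\cos^4\frac{\pi\theta}{2\ell}$. Since $m>1$, for large $\ell$ we have
\[
-2P\zeta=\tfrac{2n}{\sqrt m}\big(m\zeta''+(m-1)\zeta\big)\ge c\cos^2\tfrac{\pi\theta}{2\ell}\ge c'(\zeta+|\zeta'|+|\zeta''|).
\]
So $P_v^*\zeta>0$ on $\{|\theta|<\ell\}$ if $\eta_0$ is small, whereas $\int vP_v^*\zeta=\int\zeta P_vv\le0$.
\end{proof}

\begin{lemma}[Cf.\ \cite{KT}]\label{lem:positive}
Every nonnegative solution of $h_t=Lh$ on $\tS\times(-\infty,0)$ is of the form $h=\int\e^{k\theta+n(k^2+2)t}\,d\mu(k)$ with $\mu\ge0$. In particular, $h$ does not depend on $z$, and
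\begin{equation}\label{eq:growth}
h(\theta+b',t+b)\ge\e^{2n(b-|b'|/c_*)}h(\theta,t)\quad\text{whenever } b\ge|b'|/c_* .
\end{equation}
\end{lemma}
\begin{proof}
By the parabolic Harnack inequality, $h(\theta+b',gz,t-b)\le C(b,b')\,h(\theta,z,t)$ for $b>0$ and $g\in O(n)$. If $h$ spans an extreme ray of the cone of nonnegative solutions, the left side is therefore a multiple of $h$, and so $h$ is an exponential in $(\theta,t)$. Choquet's theorem gives the representation. Inequality \eqref{eq:growth} follows from $n(k^2+2)\ge c_*|k|$.
\end{proof}

\section{Derivative estimates}

The derivative estimates of Huisken and Sinestrari hold on ancient solutions without any assumption at $t=-\infty$.

\begin{proposition}[Cf.\ {\cite[Section 6]{HS09}}]\label{prop:derivative}
If \eqref{eq:pinch} holds for $t\le t_0$, then at those times
\[
|\cd A|^2\le CW^2\quad\text{and}\quad|\cd^2A|^2\le CW^3,\qquad\text{where }W:=1+H^2\text{ and }C=C(n,a).
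\]
\end{proposition}
\begin{proof}
Suppose that a function $Z\ge0$ satisfies $\heat Z\le G\,(C-cZ^2)$ at its spatial maxima, where $G\ge1$. Then $Z^2\le C/c$, since otherwise $\max Z$ would blow up in finite backward time. We use this twice.

The function $G:=1+D$ is comparable to $W$, and $\heat G\ge2\epsilon|\cd A|^2-2nG$ by \eqref{eq:D}. Also $\heat|\cd A|^2\le-2|\cd^2A|^2+CG|\cd A|^2$. At a spatial maximum of $Z:=|\cd A|^2/G^2$ we have $Z|\cd G|^2\le|\cd^2A|^2$, so
\[
\heat Z=\frac{\heat|\cd A|^2+2Z|\cd G|^2}{G^2}-\frac{2Z}G\heat G\le G\,(CZ-4\epsilon Z^2).
\]
This proves the first estimate. It implies $|\cd W|\le CW^{3/2}$ and $|\heat W|\le CW^2$. Hence the functions $Z_i:=|\cd^iA|^2/W^{i+1}$ satisfy, for $i=1,2$,
\[
\heat Z_i\le-WZ_{i+1}+CW(1+Z_i),\qquad|\cd Z_i|\le CW^{1/2}\big(\sqrt{Z_iZ_{i+1}}+Z_i\big).
\]
Since $Z_1$ is bounded, $2|\cd Z_1||\cd Z_2|\le W(\frac12Z_2^2+C_1Z_3+C_1)$. Thus $Z:=(C_1+Z_1)Z_2$ satisfies $\heat Z\le W(C-cZ^2)$.
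\end{proof}

In particular, $|\cd H|\le CW$ and $|\partial_tH|\le CW^{3/2}$. So a bound for $H$ at a point bounds $A$, and by interior estimates all of its derivatives, in a backward parabolic ball of definite size.

\begin{corollary}\label{cor:compactness}
Suppose that \eqref{eq:pinch} holds and $t_j\to-\infty$. Assume that either $f(x_j,t_j)\to1$, or $H>0$ and $H(x_j,t_j)\to0$. Then a subsequence of the flows based at $(x_j,t_j)$ converges smoothly, on backward parabolic balls of every radius, to a stationary solution. Up to isometry, the limit is a covering of some $\Sigma_k$ or, in the second case only, an equator.
\end{corollary}
\begin{proof}
In the first case $H(x_j,t_j)\to0$ as well, because $1-f\ge(\gamma-\beta)H^2/R$. So we can take a limit on a backward parabolic ball of definite size. The strong maximum principle, applied to $1-f$ or to $H$, shows that $f\equiv1$ or $H\equiv0$ in the limit. The argument can then be repeated from any point of this ball. We obtain a complete minimal hypersurface with $|A|^2\le n$, and with $|A|^2\equiv n$ in the first case. Every complete immersed minimal hypersurface of $\Sp^{n+1}$ with $|A|^2\le n$ is an equator or covers some $\Sigma_k$ \cite{MMRS}.
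\end{proof}

\section{Rigidity}

\begin{theorem}[Cf.\ \cite{CdCK,La,LN,LXZ}]\label{thm:rigidity}
Let $n\ge3$ and $a<a_n$, and let $X$ be a closed, connected, ancient solution which satisfies \eqref{eq:pinch} at all sufficiently negative times. Up to isometry, one of the following holds.
\begin{enumerate}
\item $X$ is an equator or a shrinking cap.
\item $X$ is a Clifford flow.
\item The area tends to infinity as $t\to-\infty$, and $X(\cdot,t)$ is not an embedding when $t$ is sufficiently negative. Along a subsequence of any sequence $t_j\to-\infty$, suitably pointed and rotated time slices converge to $\pi:\tS\to\Sigma_1$.
\end{enumerate}
\end{theorem}

When $n\ge5$ we may take $a=\frac2n$, so the theorem covers the weak form of the inequality in \cite[Theorem 3.2]{LN}.

\begin{proof}
Suppose that $X$ is not totally umbilic. By \eqref{eq:f}, $F(t):=\max f(\cdot,t)$ satisfies $F'\le-2n\vartheta F(1-F)$, so $F\to1$ as $t\to-\infty$. We apply Corollary \ref{cor:compactness} at maximum points of $f$. The area is nonincreasing, so the limits are all compact if it is bounded, and are all equal to $\tS$ if it is not.

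\emph{Bounded area.} Here the convergence is global. Thus $H\to0$ and $|A|^2\to n$ uniformly as $t\to-\infty$, and all derivatives of $A$ are bounded. By \eqref{eq:D}, $\frac d{dt}\int D\ge n\vartheta\int D$ at early times. So $\int H^2$ decays exponentially and, by interpolation, so does $H$ in every $C^i$. Hence $X(\cdot,t)$ is the graph of a function $v$ over a fixed finite cover of some $\Sigma_k$. We have $v=O(\e^{ct})$ in every $C^i$ for some $c>0$, and $v_t=Lv+Q(v)$ with $Q$ at least quadratic.

We now argue as in \cite{CM}. Since $Q(v)=O(\e^{2ct})$, Duhamel's formula gives $v=\sum\e^{\lambda t}\phi_\lambda+O(\e^{c't})$, where $L\phi_\lambda=\lambda\phi_\lambda$, the sum is over the eigenvalues in $[c,c')$, and $c'\in(\frac32c,2c)$ is not an eigenvalue. If the sum vanishes, we repeat the argument with $c'$ in place of $c$. After finitely many steps,
\[
v=\e^{\lambda t}\phi+O(\e^{\lambda't}),\qquad L\phi=\lambda\phi,\qquad0<\lambda<\lambda',
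\]
where either $\lambda=2n$, or $\lambda<2n$ and $\phi\ne0$. Condition \eqref{eq:pinch} forces $P\phi\ge0$. By Lemma \ref{lem:P}, $\lambda=2n$, so $\phi$ is constant. There is a Clifford flow $\bar v=\e^{2nt}\phi+O(\e^{4nt})$. The difference $v-\bar v$ solves a linear parabolic equation whose zeroth order coefficient tends to $2n$, and it is $O(\e^{\lambda''t})$ with $\lambda''>2n$. It vanishes by the maximum principle.

\emph{Unbounded area.} Suppose that $X(\cdot,t_j)$ is an embedding and $t_j\to-\infty$. After rotation, a subsequence of the images contains graphs of functions $v_j$ over $\tS\cap\{|\theta|\le\rho_j\}$, parametrized injectively, with $\rho_j\to\infty$ and $|v_j|_{C^4}\to0$. Reversing $\theta$ if necessary,
\begin{equation}\label{eq:spiral}
v_j(\theta+2\pi,z)>v_j(\theta,z).
\end{equation}
Continue $v_j$, as a graph contained in the image, to the largest strip $\{-\rho_j\le\theta\le\theta_j\}$ on which $|v_j|_{C^4}\le\eta_0$. By embeddedness, the set where the two sides of \eqref{eq:spiral} agree is open and closed, so \eqref{eq:spiral} persists. Therefore $v_j\ge-o(1)$, and $\theta_j<\infty$ because $\M$ has finite area. By maximality, the $C^4$ bound is attained on $\{\theta=\theta_j\}$. Proposition \ref{prop:derivative} bounds $v_j$ in $C^5$. So a subsequence of $v_j(\cdot+\theta_j-\ell,\cdot)$ converges in $C^4(\{|\theta|\le\ell\})$ to a function $v\ge0$ with $|v|_{C^4}=\eta_0$, whose graph satisfies \eqref{eq:pinch}. This contradicts Lemma \ref{lem:onesided}.
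\end{proof}

\section{Positively curved ancient solutions}

Let $\mathfrak M$ be the set of finite positive measures which are compactly supported in $(-\sqrt2,\sqrt2)$ and charge both $(-\sqrt2,0)$ and $(0,\sqrt2)$. Given a measure $\mu$, set
\[
U(\theta,t):=\int\e^{k\theta+n(k^2+2)t}\,d\mu(k),\qquad\text{so that}\quad U_t=nU_{\theta\theta}+2nU .
\]
For a hypersurface of $\tN$, let $p:=\langle\partial_\theta,\nu\rangle$. Along the flow this is a Jacobi field, and $|p|\le1$.

\begin{theorem}\label{thm:existence}
Let $n\ge2$ and $\mu\in\mathfrak M$. There is an $O(n)$-invariant ancient solution $X^\mu:\Sp^n\times(-\infty,T)\to\Sp^{n+1}$, whose lift to $\tN$ is a graph $\{\varrho=u(\theta,t)\}$, with the following properties.
\begin{enumerate}
\item For some $\Lambda,\delta>0$, we have $\frac u{1+u}\le U\le u\e^{\Lambda u^\delta}$ at all sufficiently negative times.
\item $H>0$, all sectional curvatures are positive, and $|A|^2<n+\frac1{n-1}H^2$.
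\item As $t\to-\infty$, the curvature is bounded and the area tends to infinity.
\item $H\ge c|p|$ for some $c>c_*$.
\end{enumerate}
Distinct measures give distinct graphs. If $X^\mu$ and $X^{\mu'}$ differ by an isometry and a time translation then, up to the reflection $k\mapsto-k$, we have $\mu'=\e^{b'k+bn(k^2+2)}\mu$ for some $b,b'\in\R$.
\end{theorem}

So the rigidity of convex ancient solutions does not extend to positively curved ones. The proof also shows that $X^\mu$ satisfies
\begin{equation}\label{eq:alpha}
|\Ao|^2+\tfrac{n-2}{\sqrt{n(n-1)}}|H||\Ao|<n+\tfrac1nH^2 .
\end{equation}
This is the pinching condition under which Liu, Xu, Ye and Zhao \cite{LXYZ} conjectured that the flow converges to a round point or an equator.

\subsection{Rotational hypersurfaces}
An $O(n)$-invariant hypersurface of $\tN$ has a principal curvature $\kappa_1$ along its profile curve, and a principal curvature $\kappa_2$ of multiplicity $m$. Let $s$ be arc length along the profile, and set $r:=|z|$, $d:=\kappa_2-\kappa_1$ and $K:=1+\kappa_1\kappa_2$. The points on the axis are the \emph{tips}; $d$ vanishes there. The profile is transverse to the radial segments wherever $\kappa_2\ne0$. The evolution equation of $\Ao$ gives
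\begin{equation}\label{eq:d}
\heat d=\big(|A|^2-n-2nr_s^2/r^2\big)d .
\end{equation}

Consider now the boundary $\{\varrho=u(\theta)\}$ of $\{\varrho\ge u(\theta)\}$, with $\nu$ pointing outwards and $s$ increasing with $\theta$. The Gauss and Codazzi equations give
\begin{equation}\label{eq:GC}
p=-r_s,\qquad p_s=rK,\qquad(\kappa_2)_s=pd/r .
\end{equation}
Put $w:=\frac{1+u}n$, $E:=w+\frac{u_\theta^2}{4n^2w(1-w)}\ge\frac{1+u}n$ and
\[
\Q[u]:=2nu+\frac1E\Big(u_{\theta\theta}+\frac{(3w-2)u_\theta^2}{2nw(1-w)}\Big).
\]
A direct computation yields $\kappa_2=w/\sqrt{(1-w)E}$ and
\begin{equation}\label{eq:graph}
H=\frac{\kappa_2\Q[u]}{2(1+u)},\qquad p=\frac{\kappa_2u_\theta}{2(1+u)},\qquad d=\frac{\kappa_2}{E}\Big(1+\frac{3u_\theta^2}{4(1+u)^2}-\frac{u_{\theta\theta}}{2(1+u)}\Big).
\end{equation}
A moving graph has inward speed $\frac{\kappa_2u_t}{2(1+u)}$. So the flow is $u_t=\Q[u]$, and $H/|p|=u_t/|u_\theta|$ is the speed at which the level sets of $u$ move along the axis.

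\begin{lemma}[Barriers]\label{lem:barriers}
Let $\mu\ne0$ be finite and supported in $[-k_*,k_*]$, with $k_*<\sqrt2$. Choose $\delta\in(0,1)$ with $(1+\delta)k_*^2<2$, and $\Lambda$ large. Wherever $0<u<m$,
\begin{enumerate}
\item the function $u$ defined by $\frac u{1+u}=U$ satisfies $u_t\ge\Q[u]$;
\item the function $u$ defined by $u\e^{\Lambda u^\delta}=U$ satisfies $u_t\le\Q[u]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q:=U_\theta/U$, so that $q_\theta\ge0$ and $q_\theta+q^2\le k_*^2$. Write $du/d\log U=u\chi(u)$. Then $nE=1+u+Z$, where $Z:=\frac{q^2u^2\chi^2}{4nw(1-w)}$, and
\[
\mathcal E:=\frac{u_t-\Q[u]}{nu}=2(\chi-1)+\chi q_\theta\Big(1-\frac1{nE}\Big)+\chi q^2\Big(1-\frac{\chi+u\chi'}{nE}\Big)-\frac{2(3w-2)Z}{u\,nE}.
\]
In case (1), $\chi=1+u$, and
\[
nE\,\mathcal E\ge(2-q^2)u(1+u)+Z\Big(2u+q^2(1+u)-\frac{2(3w-2)}u\Big).
\]
This is nonnegative if $3w-2\le u^2$, which holds when $n\ge3$, and when $n=2$ and $u\le\frac12$. If $n=2$ and $u>\frac12$, then $Z=\frac{q^2u^2(1+u)}{2(1-u)}\ge\frac34q^2u$, and the right side equals
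\[
u(1+u)\big(2-q^2(u+\tfrac12)+q^2Z/u\big)\ge u(1+u)\big(2-\tfrac32q^2+\tfrac34q^4\big)>0 .
\]

In case (2), $\chi=(1+\Lambda\delta u^\delta)^{-1}$ and $\chi+u\chi'=\chi(1-\delta(1-\chi))\in(0,1]$. We have $1-\frac1{nE}\le3u$, since $Z\le\frac u2$ when $u\le\frac13$. The last term of $\mathcal E$ is at most $2u\chi$, since $2-3w\le2(1-w)$. Hence
\[
\mathcal E\le-\big(2-(1+\delta)k_*^2\big)(1-\chi)+14u\chi .
\]
As $1-\chi=\Lambda\delta u^\delta\chi$ and $u<m$, this is negative when $\Lambda$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}
The function $U$ is strictly convex and proper in $\theta$, and $U(0,t)\le C\e^{2nt}$ for $t\le0$. So if $t_0$ is sufficiently negative and $t\le t_0$, the compact subsets
\[
\Omega^{\rm in}_t:=\{U\le\tfrac\varrho{1+\varrho}\}\subset\Omega^{\rm out}_t:=\{U\le\varrho\,\e^{\Lambda\varrho^\delta}\}
\]
of $\tN_+$ are bounded by smooth spheres. By Lemma \ref{lem:barriers}, the inward speed of $\partial\Omega^{\rm in}_t$ is at least its mean curvature. That of $\partial\Omega^{\rm out}_t$ is positive and at most its mean curvature. For $\tau<t_0$, let $\partial\Omega^\tau_t$ be the mean curvature flow which starts from $\partial\Omega^{\rm out}_\tau$ at time $\tau$. While it exists and $t\le t_0$, the avoidance principle gives $\Omega^{\rm in}_t\subset\Omega^\tau_t\subset\Omega^{\rm out}_t$.

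Initially $H>0$. Also $d\ge0$ by \eqref{eq:graph}, because $u_{\theta\theta}\le u(q_\theta+q^2)\le2u$. Both inequalities are preserved, the second by \eqref{eq:d}. Thus $\kappa_2=\frac1n(H+d)>0$, the solution remains a graph, and $|\kappa_1|\le m\kappa_2$. Moreover, $\kappa_2$ is a subsolution of the Jacobi equation.

\emph{Step 1: a curvature bound.} Choose $k_0>0$ such that $\mu$ charges both $[k_0,\infty)$ and $(-\infty,-k_0]$. Then $U\ge c\,\e^{k_0|\theta|+4nt}$ for $t\le0$. Given a small $\varepsilon>0$, let $\theta_-(t)<0<\theta_+(t)$ be the solutions of $U=\varepsilon$. After decreasing $t_0$, we have $1\le\theta_+\le5n|t|/k_0$ and $\log(\varepsilon/U(0,t))\ge n|t|$. By the convexity of $\log U$, it follows that $q\ge k_0/5$ for $\theta\ge\theta_+$.

On $[\theta_-,\theta_+]$ the graph function $u$ of $\partial\Omega^\tau_t$ satisfies $u\le2\varepsilon\le\frac13$, so $\kappa_2\le\sqrt2$. There, $\Q[u]>0$ implies $u_{\theta\theta}\ge-2nu-u_\theta^2$. Hence $\hat u:=\e^u-1$ satisfies $\hat u_{\theta\theta}\ge-6n\varepsilon$, and the barriers give $\hat u=U+O(\varepsilon^{1+\delta})$. Since $U_{\theta\theta}\le2\varepsilon$, for $0<h<1$ we obtain
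\[
\hat u_\theta(\theta_+)\ge\frac{\hat u(\theta_+)-\hat u(\theta_+-h)}h-3n\varepsilon h\ge\varepsilon\Big(\frac{k_0}5-(3n+1)h-\frac{C\varepsilon^\delta}h\Big).
\]
Fixing $h$ and then $\varepsilon$ small, we find that $u_\theta\ge c>0$ at $\theta=\theta_+(t)$, with $c$ independent of $\tau$ and $t$. At $t=\tau$ such a bound holds for all $\theta\ge\theta_+$, as $u_\theta=u\chi q$. By \eqref{eq:graph}, $\kappa_2\le Cp$ on the parabolic boundary of the part of the flow where $\theta\ge\theta_+(t)$. The maximum principle gives $\kappa_2\le Cp\le C$ on that part. The part where $\theta\le\theta_-(t)$ is treated in the same way.

Thus the flow exists up to time $t_0$, with $|A|\le C$ independently of $\tau$. At each fixed time the length of the profile is bounded as well, since $u$ is monotone outside $[\theta_-,\theta_+]$ and $\hat u$ is semiconvex inside.

\emph{Step 2: the limit.} Let $V$ be the Jacobi field on $\partial\Omega^\tau_t$ whose initial value is the inward speed of $\partial\Omega^{\rm out}_\tau$. Then $0<V\le H$, and $H-V$ is the outward normal variation of $\partial\Omega^\tau_t$ with respect to $\tau$. Therefore
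\[
\int_{-\infty}^{t_0}\int_{\partial\Omega^\tau_{t_0}}(H-V)\,d\tau\le|\Omega^{\rm out}_{t_0}|<\infty .
\]
Choose $\tau_j\to-\infty$ along which the inner integral tends to zero. By Step 1, a subsequence of the flows converges smoothly to a closed $O(n)$-invariant ancient solution $X^\mu$, which we continue to its maximal time. It satisfies (1) and (3), and $d\ge0$ and $H\ge0$. At a minimum of $\varrho$ it touches a hypersurface $\{\varrho=\text{const}>0\}$ from the inside, so $H>0$ there, and hence everywhere. In particular $\kappa_2>0$, and $X^\mu$ is a graph. The limit of $H-V$ is a nonnegative Jacobi field which vanishes at $t_0$, so it vanishes at all earlier times. That is, $V\to H$.

\emph{Step 3: positivity of the curvature.} The ratio $\xi:=p/V$ satisfies $\heat\xi=2\langle\cd\log V,\cd\xi\rangle$, and initially $\xi=U_\theta/U_t$. So $|\xi|\le\frac{k_*}{n(k_*^2+2)}<\frac1{c_*}$, which gives (4). With $d\hat\mu:=\e^{k\theta+n(k^2+2)t}d\mu$, we compute
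\[
U_{\theta\theta}U_t-U_\theta U_{\theta t}=\frac n2\iint(k-k')^2(2-kk')\,d\hat\mu(k)\,d\hat\mu(k')\ge0 .
\]
So $\xi_s\ge0$ initially. The function $\xi_s$ vanishes at the tips. Away from them it solves a linear parabolic equation whose zeroth order coefficient,
\[
2(\log V)_{ss}+H\kappa_1-m(K+r_s^2/r^2),
\]
is bounded above on compact time intervals. Hence $\xi_s\ge0$ is preserved. It follows that $(p/H)_s\ge0$ on $X^\mu$, at all times. Since $p$ changes sign, the strong maximum principle makes the inequality strict away from the tips. By \eqref{eq:GC}, this says that $rKH>pH_s$.

Now $H=(K-1)/\kappa_2+m\kappa_2$. So at a zero of $K$,
\[
0>pH_s=\frac{pK_s}{\kappa_2}+\big(m+\kappa_2^{-2}\big)\frac{p^2d}r,\qquad\text{whence}\quad pK_s<0 .
\]
The function $p$ changes sign exactly once, from negative to positive, and $K=1+\kappa_2^2>0$ at the tips. Thus the last zero of $K$ in $\{p>0\}$ would have $K_s\ge0$, and the first zero in $\{p<0\}$ would have $K_s\le0$. We conclude that $K>0$. The sectional curvatures lie between $K$ and $1+\kappa_2^2$, so they are positive.

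The left side of \eqref{eq:alpha} minus the right side equals $-nK$. Finally, $|A|^2-\frac1mH^2=\frac{m-1}m\kappa_1^2-2\kappa_1\kappa_2$. This is nonpositive if $0\le\kappa_1\le\kappa_2$. If $\kappa_1<0$ it is less than $n$, because $|\kappa_1|<m\kappa_2$ and $|\kappa_1|\kappa_2<1$. This proves (2).

\emph{Step 4: distinct measures.} Suppose that one graph satisfies (1) for two functions $U$ and $U'$, and let $S:=U+U'$. Then $|U-U'|\le CS^{1+\delta}$ on $\R\times(-\infty,t_0]$, where $\delta$ is the smaller of the two exponents. Since
\[
(\partial_t-n\partial_\theta^2-2n)S^{1+\delta}=n\delta\big(2-(1+\delta)S_\theta^2/S^2\big)S^{1+\delta}\ge cS^{1+\delta},
\]
the maximum principle gives $|U-U'|\le C\e^{-c(t-\tau)}S^{1+\delta}$ for $\tau\le t\le t_0$. So $U=U'$, and $\mu=\mu'$. An isometry which takes $X^\mu$ to a time translate of $X^{\mu'}$ preserves the closure $\{\varrho\ge0\}$ of the region swept out. It therefore lies in $O(2)\times O(n)$ and acts on $\theta$ by $\theta\mapsto\pm\theta+b'$. The last assertion of the theorem follows. \qed

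\section{Symmetry and classification}

\begin{theorem}\label{thm:classification}
Let $n\ge3$ and $a<a_n$. Let $X$ be a closed, connected, ancient solution with $H>0$ which satisfies \eqref{eq:pinch} at all sufficiently negative times, and whose area is unbounded. Then $\M$ is a sphere and, after an isometry, $X$ lifts to an $O(n)$-invariant graph $\{\varrho=u(\theta,t)\}$ in $\tN_+$ on which
\[
H\ge c_*|p| .
\]
If $H\ge c|p|$ for some $c>c_*$ at all sufficiently negative times, then $X=X^\mu$ for a unique $\mu\in\mathfrak M$.
\end{theorem}

For $\frac1{n-1}\le a<a_n$, Theorems \ref{thm:rigidity}, \ref{thm:existence} and \ref{thm:classification} thus identify all mean convex solutions of \eqref{eq:pinch}, except for the rotationally symmetric spheres with $\inf H/|p|=c_*$.

In the next two lemmas, $X$ is as in the theorem and $t\le t_0$. We first locate the region swept out by the flow.

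\begin{lemma}\label{lem:boundary}
The set $\M_0:=\{x:\lim_{t\to-\infty}H(x,t)=0\}$ is open and nonempty. On each of its components, $X(\cdot,t)$ converges locally smoothly, as $t\to-\infty$, to the universal covering of a copy of $\Sigma_1$. Given $\rho,\varepsilon>0$, if $H(x,t)$ is small enough, then the intrinsic ball $B_t(x,\rho)$ lies in $\M_0$, and $\int_{-\infty}^tH<\varepsilon$ on it.
\end{lemma}
\begin{proof}
Points with $H(x_j,t_j)\to0$ exist by Theorem \ref{thm:rigidity}. Along any such sequence $t_j\to-\infty$, and the limit in Corollary \ref{cor:compactness} is noncompact, so it is $\tS$. By the Harnack inequality, a subsequence of $H/H(x_j,t_j)$ converges on $\tS\times(-\infty,0)$ to a nonnegative solution of $h_t=Lh$, with $h(x_\infty,-1)\le C(n)$. By \eqref{eq:growth}, $h(x_\infty,-b)\le\frac14$ for some $b=b(n)$. It follows that $H(x,t-b)\le\frac12H(x,t)$ whenever $H(x,t)$ is small enough.

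Iterating this, and using the Harnack inequality again, we see that $H$ is small on $B_t(x,\rho)\times(-\infty,t]$ and decays exponentially as time tends to $-\infty$. So do its derivatives, by Schauder estimates. Thus the immersions and the metrics converge. Since $\rho$ is arbitrary, the limit is complete, and it is a copy of $\tS$ by Corollary \ref{cor:compactness}.
\end{proof}

\begin{lemma}\label{lem:lift}
After an isometry, there is a time $t_1$ such that, for $t\le t_1$, $X(\cdot,t)$ lifts to an embedding which bounds a compact set $\Omega_t\subset\tN_+$. These sets exhaust $\tN_+$ as $t\to-\infty$. Along any sequence of points on the hypersurfaces $\partial\Omega_t$, we have $H\to0$ if and only if $\varrho\to0$. In that case the flow is a graph over $\tS$, tending smoothly to zero, on backward parabolic balls of every radius about these points.
\end{lemma}
\begin{proof}
Since $H>0$, the map $X$ is a local diffeomorphism on $Y:=\M\times(-\infty,t_0]$. Give $Y$ the pulled back metric $g(t)+H^2dt^2$. By Lemma \ref{lem:boundary}, $\overline Y:=Y\cup(\M_0\times\{-\infty\})$ is a Riemannian manifold with boundary, and the added \emph{ideal} boundary is minimal.

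We claim that $\overline Y$ is complete. A path of finite length in $Y$ either converges in $Y$ or has $t\to-\infty$. In the second case, consider the points of the path at which $t$ is at least as large as at all later points. Their $t$-values cover a half-line and $|dt|=1/H$, so $H\to0$ along a sequence $(x_j,t_j)$ of them. For large $j$, the rest of the path lies in $B_{t_j}(x_j,1)\times(-\infty,t_j]$, which is relatively compact in $\overline Y$. This proves the claim.

Identify one component of the ideal boundary with $\tS$, and rotate so that $X=\pi$ on it. Over compact subsets of $\tS$, the early time slices are graphs which foliate a one-sided collar. By Lemma \ref{lem:onesided}, this collar lies in $\tN_+$. So there is a local isometry $\iota$ from a neighbourhood of $\tS$ in $\{\varrho\ge0\}$ to $\overline Y$, with $X\circ\iota=\pi$. We continue $\iota$ along radial segments.

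By completeness, the distance from a point of $\tS$ to the compact set $\M\times\{t_0\}$ tends to infinity as $|\theta|\to\infty$. So for large $|\theta|$, the continuation can only be stopped by a return to the ideal boundary. Let $\zeta:=\cos^2\frac{\pi(\theta-\theta_*)}{2\ell}$ on $\{|\theta-\theta_*|\le\ell\}$, where $|\theta_*|$ is large. Since $\zeta''\ge-C\ell^{-2}\zeta$ and $\zeta'^2\le C\ell^{-2}\zeta$, we can fix $\ell$ such that $\Q[\sigma\zeta]>0$ wherever $\zeta>0$, for all $\sigma\in(0,m)$. For small $\sigma$, the map $\iota$ is defined on $\{0\le\varrho\le\sigma\zeta\}$. Suppose that, at a first value $\sigma<m$, a point with $\varrho=\sigma\zeta>0$ is mapped to the ideal boundary. Then a minimal hypersurface touches the strictly mean convex boundary of $\{\varrho\ge\sigma\zeta\}$ from the inside, which is impossible.

Thus $\iota$ extends to $\{|\theta|\ge\theta_1,\ 0\le\varrho<m\}$ for some $\theta_1$. By completeness it extends across the axis. Points of the axis are not mapped to the ideal boundary, since $X$ maps a small neighbourhood of an ideal point to one side of a hypersurface. Let $\mathcal D\subset\tN_+$ be the union of $\{|\theta|\ge\theta_1\}$ and a collar $\{|\theta|\le\theta_1,\ \varrho\le\varepsilon_1\}$ on which $\iota$ is defined. The function $t\circ\iota$ tends to $-\infty$ as $\varrho\to0$ or $|\theta|\to\infty$. On the compact frontier of $\mathcal D$ in $\tN_+$, it is greater than some $t_1$.

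For $t\le t_1$, the level set $\{t\circ\iota=t\}$ is therefore a closed embedded hypersurface, which $\iota$ maps onto $\M\times\{t\}$ as a covering. The covering has degree one. Indeed, for $x\in\tS\subset\M_0$, every lift of the curve $\{x\}\times(-\infty,t]$ stays in $\mathcal D$ and tends to the point $x$ of $\tS$, near which $\iota$ is injective. We take $\Omega_t:=\{t\circ\iota\ge t\}\cup(\tN_+\setminus\mathcal D)$.

If $H\to0$, then by Lemma \ref{lem:boundary} the flow is locally close to its limit at $t=-\infty$. This limit lies in $\tS$, because the $\Omega_t$ exhaust $\tN_+$. So $\varrho\to0$, and the statement about graphs holds. Conversely, regard $H^2$ as a function on $\tN_+\setminus\Omega_{t_1}$. Where $H\le1$, its gradient is at most $2H|\cd H|+2|\partial_tH|\le C$, by Proposition \ref{prop:derivative}. Integrating along radial segments gives $H^2\le C\varrho$ for small $\varrho$.
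\end{proof}

For a flow as in Lemma \ref{lem:lift}, define the arrival time $\T(x):=\sup\{t\le t_1:x\in\Omega_t\}$ on $\tN_+$. Outside $\Omega_{t_1}$ we have $|\cd\T|=1/H$, so $\T$ is Lipschitz on $\{\varrho\ge\varepsilon\}$ for each $\varepsilon>0$.

\begin{lemma}[Comparison principle]\label{lem:comparison}
Let $\T_1$ and $\T_2$ be the arrival times of two such flows $\Omega^1_t$ and $\Omega^2_t$, with the same $t_1$. If $\T_1\le\T_2$ on $\{0<\varrho\le\varepsilon\}$ for some $\varepsilon>0$, then $\T_1\le\T_2$ on $\tN_+$.
\end{lemma}
\begin{proof}
Integration along radial segments shows that $b:=\sup(\T_1-\T_2)$ is finite. Suppose that $b>0$. Choose $\sigma\in(0,b)$ such that the $\sigma$-neighbourhood of $\{\varrho\ge\varepsilon\}$ lies in $\{\varrho\ge\frac\varepsilon2\}$, and let $C-2$ be a Lipschitz constant for $\T_2$ on the latter set. Given $t_*$, put
\[
\omega(t):=\frac\sigma{1+\e^{(t-t_*)/C}},\qquad\hat t(t):=t-(b-\sigma)-C\omega(t),
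\]
so that $-\omega/C\le\omega'\le0$. We claim that
\[
\T_2(x')>\hat t(t)\quad\text{whenever}\quad t\le t_1,\ \ x\in\Omega^1_t,\ \ \varrho(x)\ge\varepsilon,\ \ \operatorname{dist}(x,x')\le\omega(t).
\]
By the Lipschitz bound, this holds if $2\omega(t)>\sigma$, and also if $\varrho(x)=\varepsilon$. So if it fails, it does so at a first time $t$ and at a point $x$ with $\varrho(x)>\varepsilon$. Then $x\in\partial\Omega^1_t$ and $x'\in\partial\Omega^2_{\hat t}$. Near $x$, the set $\Omega^1_t$ lies inside $\Omega^2_{\hat t}$ at distance at least $\omega$ from the boundary, and this distance is attained at $(x,x')$.

Let $H_1$ and $H_2$ be the mean curvatures at $x$ and $x'$. Along the inner parallel hypersurfaces of $\partial\Omega^2_{\hat t}$, the mean curvature grows at the rate $|A|^2+n\ge2H$. Hence $H_1\ge\e^{2\omega}H_2$. (If $x$ is a focal point, compare with outer parallel hypersurfaces of $\partial\Omega^1_t$ and pass to the limit.) On the other hand, as $t$ is the first time of contact, $H_1-(1-C\omega')H_2\le\omega'\le0$. So $H_1\le(1+\omega)H_2$, a contradiction.

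This proves the claim. Taking $x'=x$ and $t_*\to-\infty$ gives $\T_1-\T_2\le b-\sigma$, contrary to the definition of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
\emph{Step 1: symmetry.} Fix $g\in O(n)$, $b'\in\R$ and $b>|b'|/c_*$. We claim that
\begin{equation}\label{eq:slide}
\T(\theta+b',gz)\le\T(\theta,z)+b
\end{equation}
whenever $\varrho$ is small enough. If not, it fails at points $(\theta_j,z_j)$ with $\varrho_j\to0$. Translate so that $\theta_j=0$ and $\T(b',gz_j)=0$. By Lemma \ref{lem:lift}, the flows are graphs $\varrho=u_j$ over sets which exhaust $\tS\times(-\infty,0]$. The $u_j$ are positive and increasing in $t$. They solve linear parabolic equations which converge to $h_t=Lh$. By the Harnack inequality, a subsequence of $u_j/\varrho_j$ converges for $t<0$ to a nonnegative solution $h$, which does not depend on $z$ by Lemma \ref{lem:positive}. We have $h(b',t)\le1$ for all $t<0$, while the failure of \eqref{eq:slide} gives $h(0,-b)\ge1$. This contradicts \eqref{eq:growth}.

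Apply Lemma \ref{lem:comparison} to the flow and its rotated and translated copy, with final time $t_1-b$. It shows that \eqref{eq:slide} holds wherever $\T(\theta,z)<t_1-b$. Taking $b'=0$ and $b\to0$, we see that the flow is $O(n)$-invariant. Taking $g=1$ gives $|\partial_\theta\T|\le1/c_*$, that is, $H\ge c_*|p|$. Both properties persist at later times.

Next we show that $d\ge0$. This holds on $\{\varrho\le\varepsilon\}$ for small $\varepsilon$, as the flow is close to $\tS$ there. On $\{\varrho\ge\varepsilon\}$ we have $CH\ge2$ for some $C$, and $|d|\le C'(CH-1)$ by \eqref{eq:pinch}. Since $|A|^2+n\ge2H$, the function $\e^{-2(t-\tau)/C}(CH-1)$ is a supersolution of the Jacobi equation. By \eqref{eq:d}, $-d$ is a subsolution where it is positive. So $-d\le C'\e^{-2(t-\tau)/C}(CH-1)$ for every $\tau\le t$, and $d\ge0$ follows. Thus $\kappa_2\ge H/n>0$. The profile is therefore a graph $\varrho=u(\theta,t)$ over an interval, with both ends on the axis, and $\M$ is a sphere.

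\emph{Step 2: a gradient bound.} Assume from now on that $u_t\ge c|u_\theta|$ for $t\le t_1$, where $c>c_*$. Choose $k\in(0,\sqrt2)$ such that $\lambda_k:=n(k^2+2)<ck$. We claim that
\begin{equation}\label{eq:steep}
|u_\theta|<\Gamma(u):=ku(1+u).
\end{equation}
At the right tip $\Q[u]=2n^2$, so $u_\theta\le2n^2/c<\Gamma(m)$ there. If $u_\theta\ge\Gamma(u)$ somewhere, then at the last such point $u_\theta=\Gamma(u)$ and $u_{\theta\theta}\le\Gamma'(u)\Gamma(u)$. The barrier of Lemma \ref{lem:barriers}(1), for a measure concentrated at $k$, satisfies both relations with equality and moves with speed $\lambda_k/k$. Hence $\Q[u]\le\frac{\lambda_k}ku_\theta<cu_\theta$ at this point, a contradiction. The lower bound for $u_\theta$ is proved in the same way.

Fix a small $\varepsilon>0$, and let $\T_\varepsilon(\theta)<t_1$ be the time at which $u(\theta,\cdot)=\varepsilon$. Then $|\T_\varepsilon'|\le1/c$. By \eqref{eq:steep} and monotonicity in time, $u$ is bounded on a backward parabolic ball by a multiple of its value at the centre. Schauder estimates therefore give $|u_{\theta\theta}|+|u_t|\le Cu$ on $\{u\le\varepsilon\}$. So there
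\[
u_t-nu_{\theta\theta}-2nu=O(u^2).
\]
Taking normalized limits and using \eqref{eq:growth}, we also find that $u_t\ge(2n-o(1))u$ as $u\to0$.

Choose $\lambda\in(\lambda_k,4n)$ so close to $4n$ that $\lambda-2n-n\lambda^2/c^2>0$; this is possible because $c>c_*$. Then
\begin{equation}\label{eq:rates}
C^{-1}\e^{\lambda_k(t-\T_\varepsilon)}\le u\le C\e^{\frac\lambda2(t-\T_\varepsilon)}\qquad\text{for }t\le\T_\varepsilon(\theta).
\end{equation}
The upper bound follows from the lower bound for $u_t$. For the lower bound, let $v_0$ be the value of $\frac u{1+u}$ at $(\theta_0,\tau)$. By \eqref{eq:steep}, $\frac u{1+u}\le2v_0\cosh k(\theta-\theta_0)$ at time $\tau$. Now compare with the barrier of Lemma \ref{lem:barriers}(1) for $U=2v_0\e^{\lambda_k(t-\tau)}\cosh k(\theta-\theta_0)$. This gives $\frac\varepsilon{1+\varepsilon}\le2v_0\e^{\lambda_k(\T_\varepsilon(\theta_0)-\tau)}$.

\emph{Step 3: the measure.} Mollifying $\T_\varepsilon$ at a large scale, we obtain a function $\widetilde\T$, differing from $\T_\varepsilon$ by a bounded amount, with $|\widetilde\T'|\le1/c$ and $|\widetilde\T''|$ small. Then $Z:=\e^{\lambda(t-\widetilde\T)}$ satisfies $(\partial_t-n\partial_\theta^2-2n)Z\ge c'Z$ with $c'>0$. Let $\varphi\ge0$ be smooth, with $\varphi(u)=u$ for $u\le\frac\varepsilon2$ and $\varphi(u)=0$ for $u\ge\varepsilon$. Extend $\varphi(u)$ by zero to $\R\times\R$. By Step 2,
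\[
\big|(\partial_t-n\partial_\theta^2-2n)\varphi(u)\big|\le CZ .
\]
So the solution of the linear equation which equals $\varphi(u)$ at time $\tau$ stays within $CZ$ of $\varphi(u)$, with $C$ independent of $\tau$. Letting $\tau\to-\infty$ along a subsequence gives an entire solution $U\ge0$ with $|U-\varphi(u)|\le CZ$. By \eqref{eq:rates}, $Z\le Cu^{\lambda/\lambda_k}$ on $\{u\le\varepsilon\}$. Hence $U/u\to1$ uniformly as $u\to0$.

By Lemma \ref{lem:positive}, $U$ is represented by a finite measure $\mu$. Since $U(\theta,0)\le C\e^{\lambda|\theta|/c}$ and $\lambda/c<\sqrt2$, the support of $\mu$ is a compact subset of $(-\sqrt2,\sqrt2)$. At early times $u(0,t)$ is arbitrarily small, while $u(\cdot,t)$ takes any fixed small value on both sides of $\theta=0$. So $U(\cdot,t)$ is not monotone, and $\mu\in\mathfrak M$.

The graph function $u^\mu$ of $X^\mu$ also satisfies $U/u^\mu\to1$ as $u^\mu\to0$, and $U(\theta,t+b)\ge\e^{2nb}U(\theta,t)$ for $b>0$. So for each $b>0$, the arrival times of $X$ and $X^\mu$ differ by at most $b$ where $\varrho$ is small. Lemma \ref{lem:lift} applies to $X^\mu$, by Theorem \ref{thm:existence}. Using Lemma \ref{lem:comparison} in both directions and letting $b\to0$, we conclude that $X=X^\mu$. The uniqueness of $\mu$ is part of Theorem \ref{thm:existence}.
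\end{proof}

\end{document}
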